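\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DQ}{\mathcal{DQ}}
\DeclareMathOperator{\sgn}{sgn}

\title{Hemisystems of higher strength on the parabolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime power $q$ and every $d\ge2$, we construct a set of maximals of the parabolic quadric $\Q(2d,q)$ that contains exactly half of the maximals on each totally singular subspace of dimension $\lceil d/2\rceil$. The case $d=3$ proves the conjecture of Bamberg, Lansdown and Lee that $\DQ(6,q)$ has a $\frac{q+1}{2}$-ovoid for all odd $q$. We also construct $\frac{q+1}{2}$-ovoids of $\DQ(8,q)$ for infinitely many $q$, and show that $\DQ(2d,q)$ has none once $d$ is large in terms of $q$.
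\end{abstract}

\maketitle

\section{Introduction}

Let $\Q(2d,q)$ be the parabolic quadric of rank $d$ over $\F_q$, with $q$ odd, and let $1\le k\le d-1$. A set $H$ of maximals is a \emph{hemisystem of strength $k$} if, for every totally singular subspace $K$ of dimension $k$, exactly half of the maximals containing $K$ belong to $H$. Dimensions are vector space dimensions throughout. Strength $1$ gives the usual notion of a hemisystem, and the condition becomes more restrictive as $k$ grows. We say that $H$ \emph{admits} a group $B$ if $B$ acts faithfully on the quadric and preserves $H$.

In other terminology, these objects are the hemisystems with respect to projective $(k-1)$-spaces of \cite{CMPS}, and they are $k$-designs in the sense of \cite{KSW}. A hemisystem of the largest conceivable strength, $d-1$, is a $\frac{q+1}{2}$-ovoid of the dual polar space $\DQ(2d,q)$. Bamberg, Lansdown and Lee \cite{BLL} proved that for $d\ge3$ this space has no other nontrivial $m$-ovoids, and they conjectured that $\DQ(6,q)$ has a $\frac{q+1}{2}$-ovoid for every odd $q$.

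Lansdown and Niemeyer \cite{LN} constructed hemisystems of strength $1$ in $\Q(2d,q)$ for all $d\ge2$ and all odd $q$. Our main result raises the strength to half of the rank, for the same values of $d$ and $q$.

\begin{theorem}\label{main}
Let $q$ be an odd prime power and let $d\ge2$. Then $\Q(2d,q)$ has a hemisystem of strength $\lceil d/2\rceil$.

More precisely, let $W$ be a nondegenerate subspace of dimension $2\lfloor d/2\rfloor+1$ whose perp is elliptic, and let $B\le \mathrm{O}(W)$ have odd order. Then at least $2^n$ such hemisystems admit $B$, where $2n$ is the number of orbits of $B$ on the flats of $W$, as defined in Section~\ref{sec:main}.
\end{theorem}

For $d=3$ this strength is best possible, and the conjecture follows.

\begin{corollary}\label{cor:BLL}
The dual polar space $\DQ(6,q)$ has a $\frac{q+1}{2}$-ovoid for every odd prime power $q$.
\end{corollary}

It is natural to ask whether strength $d-1$ can be reached in every rank. We show that it can be reached in rank $4$ for three quarters of all primes, and that it fails by an unbounded margin in large rank.

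\begin{theorem}\label{rankfour}
Let $q=3$, or let $q$ be an odd prime with $q\equiv1\pmod 3$ or $q\equiv1,2,4\pmod 7$. Then $\Q(8,q)$ has a hemisystem of strength $3$. Equivalently, $\DQ(8,q)$ has a $\frac{q+1}{2}$-ovoid.
\end{theorem}

\begin{theorem}\label{large}
For every odd prime power $q$ and every $j\ge1$ there is an integer $d_0$ such that $\Q(2d,q)$ has no hemisystem of strength $d-j$ when $d\ge d_0$.
\end{theorem}

The study of hemisystems began with Segre's work on Hermitian varieties \cite{Segre}. The first infinite family on the Hermitian surface is due to Cossidente and Penttila \cite{CPe}, and Bayens \cite{Bayens} treated Hermitian varieties of higher rank. For parabolic quadrics of rank at least $3$, the first family was found by Cossidente and Pavese \cite{CPa} in $\Q(6,q)$, and it was followed by that of \cite{LN}. These are all results about strength $1$.

Far less is known about higher strength. Hemisystems of strength $2$ in $\Q(6,q)$ were found for $q=3$ by De Bruyn and Vanhove, and for $q\in\{5,7,11\}$ by Bamberg, Lansdown and Lee \cite{BLL} and Lansdown \cite{Lansdown}; see the account in \cite{KSW}. Kiermaier, Schmidt and Wassermann \cite{KSW} found many designs of strength $2$ in polar spaces over $\F_2$ and $\F_3$ by computer. Weiss \cite{Weiss} proved non-constructively that polar spaces contain designs of every strength, with blocks whose dimension is small compared with the rank. We know of no earlier infinite family of hemisystems of strength at least $2$ on the parabolic quadrics.

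The hemisystems of \cite{LN} are unions of group orbits, obtained from Bayens' AB-Lemma. We keep one idea from \cite{LN}, which also appears in a sporadic example of \cite{CPa}: the space is split into an elliptic subspace and its perp. In place of orbits, we add together signed copies of the two families of maximals of hyperbolic quadrics and of cones over them. Disjoint hyperbolic quadrics were used in this way in \cite{BLP,CMPS}. Ours overlap, and the work lies in choosing coefficients so that every maximal has total weight $\pm1$. The proof of Theorem~\ref{rankfour} adapts the method by which Conway, Kleidman and Wilson \cite{CKW} obtained ovoids from the $\mathsf{E}_8$ lattice. Theorem~\ref{large} is an application of Ramsey theory, in the same spirit as results of Ihringer \cite{Ihringer} and Filmus and Ihringer \cite{FI} on Boolean functions of low degree on Grassmann graphs.

\section{Background}

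This section fixes notation and states the known results that we use. Throughout, $q$ is odd. The material on forms can be found in \cite{Taylor}.

\subsection{Vector spaces with a quadratic form}
Let $\beta$ be a nondegenerate symmetric bilinear form on a vector space over $\F_q$. A vector $v$ is \emph{singular} if $\beta(v,v)=0$ and is a \emph{unit vector} if $\beta(v,v)=1$. Unit vectors exist whenever the dimension is at least $2$.

In dimension $2n$ there are two isometry types. The space is \emph{hyperbolic}, of Witt index $n$, if $(-1)^n$ times the Gram determinant is a square. Otherwise it is \emph{elliptic}, of Witt index $n-1$. The type is unchanged by scaling the form, and by passing to $N^\perp/N$ for a totally singular subspace $N$. An orthogonal sum of two spaces of even dimension is hyperbolic precisely when they have the same type. By Witt's theorem, every isometry between two subspaces extends to the whole space. If $W$ is a nondegenerate subspace, we regard $\mathrm{O}(W)$ as acting trivially on $W^\perp$.

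\subsection{The quadrics}
Let $V$ have dimension $2d+1$. The quadric $\Q(2d,q)$ consists of the totally singular subspaces of $V$, and its \emph{maximals} are those of dimension $d$. Scaling $\beta$ does not affect the quadric, so we always assume that
\begin{equation}\label{normal}
h^\perp\text{ is hyperbolic for one, and hence every, unit vector }h\in V.
\end{equation}
For each maximal $M$, the one-dimensional space $M^\perp/M$ is then spanned by the image of a unit vector.

A totally singular subspace of dimension $d-j$ lies in $\prod_{i=1}^j(q^i+1)$ maximals. We call a real function $f$ on the maximals \emph{$k$-balanced} if $\sum_{M\supseteq K}f(M)=0$ for every totally singular $K$ of dimension $k$. Thus the hemisystems of strength $k$ are the sets $f^{-1}(1)$, where $f$ is $k$-balanced with values in $\{1,-1\}$.

\subsection{M\"obius inversion}
Affine subspaces are always taken to be nonempty. Put $\mu_i=(-1)^iq^{i(i-1)/2}$, so that
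\begin{equation}\label{mu}
\mu_{i+1}=-q^i\mu_i .
\end{equation}
If $Y\subseteq X$ are affine subspaces, then the interval between them is a subspace lattice, with M\"obius function $\mu(Y,X)=\mu_{\dim X-\dim Y}$ \cite[Section 3.10]{Stanley}. For a function $F$ on a family of affine subspaces that is closed under taking affine subspaces, we therefore have
\begin{equation}\label{inversion}
F(X)=\sum_{Y\subseteq X}\widehat F(Y),\qquad\text{where}\quad \widehat F(X):=\sum_{Y\subseteq X}\mu(Y,X)F(Y).
\end{equation}

\subsection{Lattices}\label{sec:lattices}
Lattices are positive definite, the \emph{norm} of $v$ is $v\cdot v$, and $\Gamma^*$ is the dual of $\Gamma$. If $\Gamma$ is even, then the norm modulo $2$ is constant on each class of $\Gamma^*/\Gamma$, and this defines the \emph{discriminant form}. We need three standard facts.
\begin{enumerate}
\item Milgram's formula \cite[Appendix 4]{MH}: if $\Gamma$ is even of rank $r$, then
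\[\sum_{x\in\Gamma^*/\Gamma}e^{\pi i\,x\cdot x}=\sqrt{\det\Gamma}\;e^{2\pi i r/8}.\]
\item If the discriminant forms of even lattices $\Gamma$ and $R$ are negatives of each other, then $\Gamma\oplus R$ has finite index in an even unimodular lattice $\Xi$ with $\Gamma=\Xi\cap R^\perp$. Moreover, $\Gamma^*$ is the orthogonal projection of $\Xi$ onto $R^\perp$ \cite[Section 1.6]{Nikulin}.
\item The even unimodular lattices of rank $16$ are $\mathsf{E}_8\oplus\mathsf{E}_8$ and
\[\mathsf{D}_{16}^+=\big\{x\in\Z^{16}\cup(\Z+\tfrac12)^{16}:\textstyle\sum_i x_i\in2\Z\big\}.\]
The root system of the latter is $\mathsf{D}_{16}$ \cite{CS}.
\end{enumerate}

\subsection{The nilpotent Hales--Jewett theorem}
Let $G$ be a group. A \emph{quadratic monomial} in $G$ is a map on the finite subsets $\alpha$ of $\mathbb{N}$ of the form
\[P(\alpha)=\prod_{(i,k)\in\alpha\times\alpha}g_{ik},\]
where the $g_{ik}$ are fixed elements of $G$ and the product is in lexicographic order. The following is a special case of a theorem of Bergelson and Leibman \cite{BL}, in the finitary form given by Zorin-Kranich \cite[Sections 2 and 3]{ZK}.

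\begin{theorem}\label{NHJ}
Let $P_1,\dots,P_r$ be quadratic monomials in a countable nilpotent group $G$. There is a finite set $T\subseteq G$ with the following property. For every $2$-colouring of $T$ there exist $s\in G$ and a finite nonempty $\alpha\subseteq\mathbb{N}$ such that $sP_1(\alpha),\dots,sP_r(\alpha)$ all lie in $T$ and have the same colour.
\end{theorem}

\section{Main result}\label{sec:main}

In this section we prove Theorem~\ref{main}. We first produce a large supply of balanced functions, and then find one with values $\pm1$.

A \emph{flat} is an affine subspace all of whose vectors are unit vectors. Equivalently, it is a coset $h+N$, where $h$ is a unit vector and $N$ is a totally singular subspace of $h^\perp$. We call $N$ its \emph{direction}. If $Y$ is a flat then $-Y$ is a different flat. A function $c$ on flats is \emph{odd} if $c(-Y)=-c(Y)$ for all $Y$.

Each maximal $M$ is the direction of exactly two flats, namely $\pm(h+M)$ for a unit vector $h\in M^\perp$. We begin by choosing between them.

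\begin{lemma}\label{orient}
One can choose a flat $M^+$ with direction $M$, for each maximal $M$, so that
\[(gM)^+=\det(g)\,g(M^+)\qquad\text{for all }g\in\mathrm{O}(V).\]
\end{lemma}

\begin{proof}
By Witt's theorem, $\mathrm{O}(V)$ is transitive on the flats of dimension $d$. An element fixing $h+M$ acts trivially on $M^\perp/M$, and its actions on $M$ and $V/M^\perp$ are dual to each other. It therefore has determinant $1$. Hence $\mathrm{SO}(V)$ has two orbits on these flats, and every element of determinant $-1$ interchanges them. As $\dim V$ is odd, $-1$ is such an element. Fix one of the two orbits, and let $M^+$ be its unique member with direction $M$.
\end{proof}

\begin{lemma}\label{balanced}
Let $0\le a\le d-2$, and let $c$ be an odd real function on the flats of $V$ that vanishes on all flats of dimension greater than $a$. Then
\[f(M)=\sum_{Y\subseteq M^+}c(Y)\]
is $(d-1-a)$-balanced.
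\end{lemma}

\begin{proof}
Let $K$ be totally singular of dimension $d-1-a$. For a flat $Y$, let $\nu(Y)$ be the number of maximals $M\supseteq K$ with $Y\subseteq M^+$. Then $\sum_{M\supseteq K}f(M)=\sum_Yc(Y)\nu(Y)$. Since $c$ is odd, it suffices to show that $\nu(Y)=\nu(-Y)$ for each flat $Y=h+N$ of dimension at most $a$.

The subspace $K+N+\langle h\rangle$ has dimension at most $d$. Its perp has dimension at least $d+1$, and so contains a nonsingular vector. The reflection $r$ in this vector fixes $K$ and $Y$ pointwise, and $(rM)^+=-r(M^+)$ by Lemma~\ref{orient}. Thus $M\mapsto rM$ is a bijection from the maximals counted by $\nu(Y)$ to those counted by $\nu(-Y)$.
\end{proof}

Now put $m=\lfloor d/2\rfloor$ and write
\[V=U\perp W,\qquad \dim U=2(d-m),\quad \dim W=2m+1,\]
with $U$ elliptic. Such a decomposition exists because $V$ has an elliptic hyperplane.

\begin{lemma}\label{split}
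For each maximal $M$, exactly one of $M^+\cap U$ and $M^+\cap W$ is nonempty.
\end{lemma}

\begin{proof}
We have $M^\perp\cap U=(M+W)^\perp$, so that
\[\dim(M^\perp\cap U)=d+1-\dim W+\dim(M\cap W).\]
The same holds with $U$ and $W$ interchanged. Adding the two equations gives
\[\dim\frac{M^\perp\cap U}{M\cap U}+\dim\frac{M^\perp\cap W}{M\cap W}=1.\]
So exactly one of $U$ and $W$ contains a vector of $M^\perp\setminus M$. Every such vector has a multiple in $M^+$, and the claim follows.
\end{proof}

We write $Y_M$ for the nonempty intersection in Lemma~\ref{split}. It is a flat of $U$ or of $W$.

\begin{corollary}\label{criterion}
Let $0\le a\le d-2$, and let $F$ be an odd function with values $\pm1$ on the flats that lie in $U$ or in $W$. Suppose that $\widehat F(X)=0$ whenever $\dim X>a$. Then $\{M:F(Y_M)=1\}$ is a hemisystem of strength $d-1-a$.
\end{corollary}

\begin{proof}
Let $c$ equal $\widehat F$ on the flats of $U$ and of $W$, and let it vanish on all other flats. Then $c$ is odd. By \eqref{inversion} and Lemma~\ref{split} we have $F(Y_M)=\sum_{Y\subseteq M^+}c(Y)$, so Lemma~\ref{balanced} applies.
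\end{proof}

\begin{lemma}\label{dims}
The flats of $U$ have dimension at most $d-m-1$, and those of $W$ have dimension at most $m-1$. For every flat $Y$ of $W$ there is a maximal $M$ with $Y_M=\pm Y$.
\end{lemma}

\begin{proof}
The first bound is the Witt index of $U$. Let $Y=h+N$ be a flat of $W$, of dimension $b$. By \eqref{normal}, the space $h^\perp=U\perp(h^\perp\cap W)$ is hyperbolic. Hence $h^\perp\cap W$ is elliptic of dimension $2m$, and $b\le m-1$.

Let $W_1$ be a complement to $N$ in $N^\perp\cap h^\perp\cap W$. It is elliptic of dimension $2(m-b)$. Write $U=U_1\perp U_2$ with $U_1$ elliptic of this same dimension, so that $U_2$ is hyperbolic. There is a linear bijection $\varphi\colon W_1\to U_1$ that multiplies the form by $-1$. Let $M$ be the sum of $N$, the graph $\{w+\varphi(w):w\in W_1\}$, and a maximal totally singular subspace of $U_2$. Then $M$ is totally singular of dimension $b+2(m-b)+(d-2m+b)=d$. As $h\in M^\perp$ and $M\cap W=N$, we get $Y_M=\pm Y$.
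\end{proof}

We shall apply Corollary~\ref{criterion} with $a=m-1$. When $d$ is even, Lemma~\ref{dims} shows that there is no condition on $F$ to check. When $d$ is odd, $U$ has flats of dimension $m$, and these are handled by the next lemma.

\begin{lemma}\label{key}
Let $m\ge1$, and let $E$ be an elliptic space of dimension $2m+2$. There is an odd function $F$ with values $\pm1$ on the flats of $E$ such that $\widehat F(X)=0$ for every flat $X$ of dimension $m$.
\end{lemma}

\begin{proof}
Fix a nonzero singular vector $e\in E$ and a function $\sigma\colon\F_q^*\to\{1,-1\}$ with $\sigma(-\lambda)=-\sigma(\lambda)$. Note that $\sum_{\lambda\ne0}\sigma(\lambda)=0$. We use induction on $m$.

Let $m=1$, so that the flats are single vectors and affine lines. For a unit vector $u\notin e^\perp$, put $F(u)=\sigma(\beta(u,e))$. The unit vectors of $e^\perp$ are partitioned into lines $u+\langle e\rangle$, and these lines are paired by negation. On one line of each pair, give $F$ the value $1$ at $\frac{q+1}{2}$ vectors and the value $-1$ at the others. Define $F$ on the other line by oddness.

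Now consider a flat $X=u+\langle v\rangle$ with $\langle v\rangle\ne\langle e\rangle$. As $E$ has Witt index $1$, we have $\beta(v,e)\neq0$, so $\beta(\cdot,e)$ takes each value exactly once on $X$. The vectors of $X$ outside $e^\perp$ thus contribute $0$ to $\sum_{x\in X}F(x)$, and the remaining vector contributes $\pm1$. Hence $\sum_{x\in X}F(x)=\pm1$ for every flat $X$ of dimension $1$. We define $F(X)$ to be this sum. Then $F$ is odd and $\widehat F(X)=0$.

Let $m\ge2$. The space $E'=e^\perp/\langle e\rangle$ is elliptic of dimension $2m$, so by induction it carries a function $F'$ as in the statement. Let $\pi\colon e^\perp\to E'$ be the quotient map. If a flat $Y$ misses $e^\perp$, then $\beta(\cdot,e)$ has a constant nonzero value on $Y$, which we denote by $\beta(Y,e)$. Define
\[
F(Y)=\begin{cases}
\sigma(\beta(Y,e))&\text{if }Y\cap e^\perp=\emptyset,\\
F'(\pi(Y\cap e^\perp))&\text{otherwise.}
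\end{cases}
\]
This function is odd. Let $X=h+N$ be a flat of dimension $m$, so that $N$ is a maximal totally singular subspace of $E$. There are two cases.

\smallskip
{\it Case 1:} $e\notin N$. By maximality $N\not\subseteq e^\perp$, so the sets $X_\lambda=\{x\in X:\beta(x,e)=\lambda\}$ are parallel hyperplanes of $X$. The flats $Y\subseteq X$ that miss $e^\perp$ contribute
\[\sum_{\lambda\neq0}\sigma(\lambda)\sum_{Y\subseteq X_\lambda}\mu(Y,X)\]
to $\widehat F(X)$. This is zero, since the inner sum does not depend on $\lambda$.

We group the remaining flats $Y$ according to $Z=Y\cap X_0$, noting that $F(Y)=F(Z)$. Suppose that $Z$ has codimension $i$ in $X_0$. The flats $Y\subseteq X$ with $Y\cap X_0=Z$ are $Z$ itself and $q^i$ flats of dimension $\dim Z+1$. Together they contribute $(\mu_{i+1}+q^i\mu_i)F(Z)$, which is zero by \eqref{mu}. Hence $\widehat F(X)=0$.

\smallskip
{\it Case 2:} $e\in N$. Then $X\subseteq e^\perp$, and $X'=\pi(X)$ is a flat of dimension $m-1$ in $E'$. We group the flats $Y\subseteq X$ according to $Z'=\pi(Y)$. Let $Z'\subseteq X'$ have dimension $t$, and put $i=m-1-t$. The flats $Y$ with image $Z'$ are $\pi^{-1}(Z')$, which has codimension $i$ in $X$, and the $q^{t+1}$ hyperplanes of $\pi^{-1}(Z')$ whose direction does not contain $e$. By \eqref{mu}, they contribute
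\[(\mu_i+q^{t+1}\mu_{i+1})F'(Z')=(1-q^m)\,\mu(Z',X')F'(Z').\]
Summing over $Z'$ gives $\widehat F(X)=(1-q^m)\widehat{F'}(X')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the flats of $U$, let $F$ be any odd function with values $\pm1$ if $d=2m$, and let it be given by Lemma~\ref{key} if $d=2m+1$.

No element $g\in B$ maps a flat $Y$ to $-Y$. Indeed, the order $o$ of $g$ is odd, so we would have $Y=g^oY=-Y$. Negation therefore splits the orbits of $B$ on the flats of $W$ into $n$ pairs. So there are $2^n$ ways to define $F$ on these flats as an odd $B$-invariant function with values $\pm1$.

For each of these choices, Lemmas~\ref{dims} and~\ref{key} show that $\widehat F$ vanishes on all flats of dimension greater than $m-1$. By Corollary~\ref{criterion}, the set $\{M:F(Y_M)=1\}$ is a hemisystem of strength $d-m=\lceil d/2\rceil$. Different choices give different hemisystems, by the last part of Lemma~\ref{dims}.

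Finally, each $g\in B$ has determinant $1$, so $Y_{gM}=g(Y_M)$ by Lemma~\ref{orient}. Since $g$ fixes $U$ pointwise, it preserves $F$, and hence preserves the hemisystem. The action of $B$ on the quadric is faithful because $-1\notin B$.
\end{proof}

Corollary~\ref{cor:BLL} is the case $d=3$.

\section{Rank four}

In this section we prove Theorem~\ref{rankfour}. We treat $q=3$ by the method of Section~\ref{sec:main}, and the other primes by means of lattices.

\begin{lemma}\label{three}
The quadric $\Q(8,3)$ has a hemisystem of strength $3$.
\end{lemma}

\begin{proof}
We apply Corollary~\ref{criterion} with $d=4$ and $a=0$. The space $U$ is elliptic of dimension $4$, and Lemma~\ref{key} supplies $F$ on its flats. By the proof of Lemma~\ref{dims}, $W$ is the orthogonal sum of the span of a unit vector and an elliptic space of dimension $4$. So we may take $W=\F_3^5$ with $\beta(x,y)=-\sum x_iy_i$, since the perp there of the unit vector $(1,1,0,0,0)$ has the nonsquare determinant $-1$.

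The unit vectors of $W$ are those of Hamming weight $2$ or $5$. Let $F(x)$ be the first nonzero coordinate of $x$ if $x$ has weight $2$, and the product of the coordinates if $x$ has weight $5$. Then $F$ is odd. A flat $X$ of dimension $1$ consists of three distinct unit vectors with sum zero. We claim that $F$ is not constant on them.

Suppose that two of them, $x$ and $y$, have weight $5$. The weight of the third is the number of positions where $x$ and $y$ agree, so this number is $2$. Then $x$ and $y$ differ in three positions, and $F(x)=-F(y)$.

Otherwise all three have weight $2$, because the sum of two vectors of weight $2$ has weight at most $4$. In each position the three entries are either equal or pairwise distinct. There are six nonzero entries in total and the vectors are distinct, so three positions carry the entries $0,1,-1$ in some order and the other positions are zero. The first of these three positions yields two vectors on which $F$ differs.

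Hence $F(X):=\sum_{x\in X}F(x)$ is $\pm1$, and $\widehat F(X)=0$. By Lemma~\ref{dims} there are no larger flats.
\end{proof}

For the rest of this section let $\ell\in\{3,7\}$, and put
\[\delta=\sqrt{-\ell},\qquad\omega=\tfrac12(1+\delta),\qquad \mathcal O=\Z[\omega].\]
With the inner product $x\cdot y=x\bar y+\bar xy$, the ring $\mathcal O$ is the unique even lattice of rank $2$ and determinant $\ell$. Its dual is $\delta^{-1}\mathcal O$. The vectors $1/\delta$ and $\omega/\delta$ have norms $2/\ell$ and $\eta:=(\ell+1)/(2\ell)$, respectively. Note that $2/\ell\le\eta<1$, and that $k^2\eta\equiv k'\eta\pmod 2$ holds for integers $k,k'$ precisely when $k^2\equiv k'\pmod\ell$.

\begin{lemma}\label{short}
Let $\Gamma$ be an even lattice of rank $10$ and determinant $\ell$, and let $\gamma\in\Gamma^*/\Gamma$ be a class whose norms are congruent to $\eta$ modulo $2$. Then the set
\[\Omega(\Gamma,\gamma)=\{v\in\gamma:v\cdot v=\eta\}\cup\{v\in-2\gamma:v\cdot v=2/\ell\}\]
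consists either of one vector or of three vectors with sum zero.
\end{lemma}

\begin{proof}
The only classes with norms congruent to $\eta$ are $\gamma$ and $-\gamma$. Replacing $\gamma$ by $-\gamma$ negates the set, so we are free to do this.

Let $R$ be the root lattice $\mathsf{E}_6$ if $\ell=3$, and $\mathsf{A}_6$ if $\ell=7$. It has rank $6$ and determinant $\ell$. Since $\ell\equiv3\pmod4$, a group of order $\ell$ carries just two nondegenerate discriminant forms up to isomorphism, and each is the negative of the other. Milgram's formula shows that $\Gamma$ and $R$ have different forms. By Section~\ref{sec:lattices}, we have $\Gamma=\Xi\cap R^\perp$, where $\Xi$ is $\mathsf{E}_8\oplus\mathsf{E}_8$ or $\mathsf{D}_{16}^+$.

\smallskip
{\it Case 1:} $\Xi=\mathsf{E}_8\oplus\mathsf{E}_8$. The root system of $R$ is irreducible, so $R$ lies in one summand, and $\Gamma\cong\mathsf{E}_8\oplus\mathcal O$. The nonzero vectors of norm less than $1$ in $\Gamma^*$ are $\pm1/\delta$, $\pm\omega/\delta$ and $\pm\bar\omega/\delta$. We may assume that $\omega/\delta\in\gamma$. As $\omega-\bar\omega=\delta$ and $\omega+\bar\omega=1$, we have $\bar\omega/\delta\in\gamma$ and $-1/\delta\in-2\gamma$. Hence $\Omega(\Gamma,\gamma)=\{\omega/\delta,\ \bar\omega/\delta,\ -1/\delta\}$, and these vectors sum to zero.

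\smallskip
{\it Case 2:} $\Xi=\mathsf{D}_{16}^+$. The root system $\mathsf{D}_{16}$ has no subsystem $\mathsf{E}_6$, so $\ell=7$. After permuting the coordinates and changing an even number of signs, $R$ is spanned by the differences of the first seven coordinate vectors. The projection of $x\in\Xi$ onto $R^\perp$ is
\[(t,\dots,t,x_8,\dots,x_{16}),\qquad 7t=x_1+\dots+x_7 .\]
If this has norm less than $1$, then $x_8=\dots=x_{16}=0$, so $7t$ is an even integer and hence lies in $\{0,\pm2\}$. Thus $\Gamma^*$ has exactly two nonzero vectors of norm less than $1$. They are negatives of each other and have norm $4/7=\eta$, so exactly one of them lies in $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankfour}]
By Lemma~\ref{three}, we may assume that $q=p$ is an odd prime that is a nonzero square modulo $\ell$, for some $\ell\in\{3,7\}$. Then $p>\ell+1$, and $-\ell$ is a square modulo $p$ by quadratic reciprocity.

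Let $\Lambda=\mathsf{E}_8\oplus\mathcal O$, and let $z=(0,\delta)\in\Lambda$, which has norm $2\ell$. Put $\widetilde V=\Lambda^*/p\Lambda^*$, and write $[v]$ for the image of $v$ in $\widetilde V$. Inner products in $\Lambda^*$ lie in $\frac1\ell\Z$, so
\[\beta([v],[w])=-\frac{v\cdot w}{2\ell}\bmod p\]
defines a form on $\widetilde V$. It is nondegenerate, with determinant $\ell$ up to squares, and so it is hyperbolic. Let $V=[z]^\perp$. We have $\beta([z],[z])=-1$, so any unit vector $h\in V$ spans a hyperbolic plane with $[z]$. Hence $V$ has dimension $9$ and satisfies \eqref{normal}.

Choose $k$ with $k^2\equiv p\pmod\ell$, and let $\gamma\in\Lambda^*/\Lambda$ be the class of $(0,k\omega/\delta)$. Its norms are congruent to $p\eta$ modulo $2$. Consider the finite set
\[\Omega=\{v\in\gamma:v\cdot v=p\eta\}\cup\{v\in-2\gamma:v\cdot v=2p/\ell\}.\]
Let $v=(u,b/\delta)\in\Omega$. Since $v\notin\Lambda$, we have $b\notin\delta\mathcal O$. As $b+\bar b\equiv2b\pmod{\delta\mathcal O}$, the integer $v\cdot z=-(b+\bar b)$ is nonzero. By the Cauchy--Schwarz inequality, $|v\cdot z|\le\sqrt{p(\ell+1)}<p$. So $[v]$ is a singular vector outside $V$. It is therefore a multiple of $[z]+h(v)$ for a unique unit vector $h(v)\in V$.

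Let $\tau$ be the isometry $(u,x)\mapsto(-u,-\bar x)$. It fixes $z$, acts as $-1$ on $z^\perp$, and preserves $\Lambda$. It fixes every class of $\Lambda^*/\Lambda$, because it maps $(0,b/\delta)$ to $(0,\bar b/\delta)$. Thus $\tau$ preserves $\Omega$, and $h(\tau v)=-h(v)$.

The real multiples of $z$ in $\Lambda^*$ are the vectors $(0,b/\delta)$ with $b\in\Z$, of norm $2b^2/\ell$. None of them lies in $\Omega$, since neither $p$ nor $2p$ is a perfect square. Hence there is a real vector $\rho$ orthogonal to $z$ with $v\cdot\rho\ne0$ for all $v\in\Omega$. For a unit vector $h\in V$, define
\[c(h)=\sum_{v\in\Omega,\ h(v)=h}\sgn(v\cdot\rho).\]
Since $\tau v\cdot\rho=-v\cdot\rho$, the function $c$ is odd. By Lemma~\ref{balanced} with $a=0$, the function $f(M)=\sum_{h\in M^+}c(h)$ is $3$-balanced.

It remains to show that $f(M)=\pm1$. Let $L$ be the span of $[z]+M^+$, which is a totally singular subspace of dimension $5$ in $\widetilde V$. Put
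\[\Lambda'=\{v\in\Lambda^*:[v]\in L\},\qquad \Lambda''=\Lambda'\cap\Lambda,\qquad\Gamma=p^{-1/2}\Lambda''.\]
For $v\in\Omega$ we have $h(v)\in M^+$ if and only if $v\in\Lambda'$. Therefore
\[f(M)=\sum_{v\in\Omega\cap\Lambda'}\sgn(v\cdot\rho).\]

As $p\ne\ell$, the lattice $\Lambda$ maps onto $\widetilde V$. So $\Lambda''$ has index $p^5$ in $\Lambda$, and the natural map $\Lambda'/\Lambda''\to\Lambda^*/\Lambda$ is an isomorphism. Inner products between $\Lambda'$ and $\Lambda''$ are integers divisible by $p$, because $L$ is totally singular. It follows that $\Gamma$ is an even lattice of determinant $\ell$, and that $\Gamma^*=p^{-1/2}\Lambda'$.

For $v\in\gamma\cap\Lambda'$, the even integer $v\cdot v-p\eta$ is divisible by $p$. So the class $\gamma'=p^{-1/2}(\gamma\cap\Lambda')$ of $\Gamma^*/\Gamma$ has norms congruent to $\eta$ modulo $2$, and
\[\Omega\cap\Lambda'=p^{1/2}\,\Omega(\Gamma,\gamma').\]
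By Lemma~\ref{short}, this set consists of one vector or of three vectors with sum zero. Three nonzero real numbers with sum zero cannot all have the same sign, so in both cases $f(M)=\pm1$.
\end{proof}

\section{Large rank}

In this section we prove Theorem~\ref{large}. We show that, in large rank, every $2$-colouring of the maximals is unbalanced on some totally singular subspace of dimension $d-j$.

Write the vectors of $V$ as $(y,t,x)\in\F_q^d\times\F_q\times\F_q^d$, where $y$ and $x$ are columns, and take the quadratic form $2y^Tx+t^2$. Let $G_d$ be the set of pairs $(v,A)$, where $v\in\F_q^d$ and $A$ is a $d\times d$ matrix with $A+A^T=-vv^T$. This is a group of order $q^{d(d+1)/2}$ under the product
\[(v,A)(v',A')=(v+v',\,A+A'-vv'^T).\]
The elements $(0,A)$ are central and the quotient by them is abelian, so the group has nilpotency class at most $2$. It acts on $V$ by the isometries
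\[(y,t,x)\mapsto(y,\ t+v^Ty,\ x+Ay-tv).\]
The image of the maximal $M_0=\{(y,0,0):y\in\F_q^d\}$ under $(v,A)$ is $\{(y,v^Ty,Ay):y\in\F_q^d\}$. Hence distinct elements of $G_d$ give distinct images. Padding with zeros embeds $G_d$ in $G_{d+1}$, and the union $G$ of these groups is a countable nilpotent group.

Fix $j$, and divide the coordinates into consecutive blocks of length $j$. Let $J_i$ be the matrix that embeds $\F_q^j$ as the $i$th block, and put $J_\alpha=\sum_{i\in\alpha}J_i$. For $(w,C)\in G_j$, define
\[P_{w,C}(\alpha)=(J_\alpha w,\ J_\alpha CJ_\alpha^T)\in G.\]

\begin{lemma}\label{monomial}
Each $P_{w,C}$ is a quadratic monomial in $G$.
\end{lemma}

\begin{proof}
Let $g_{ii}=(J_iw,J_iCJ_i^T)$. For $i<k$, let $g_{ki}$ be the identity and let $g_{ik}$ be the central element $(0,\,J_kCJ_i^T-J_iC^TJ_k^T)$. The lexicographic product over $\alpha\times\alpha$ has first component $J_\alpha w$. Its second component is
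\[\sum_{i\in\alpha}J_iCJ_i^T+\sum_{\substack{i,k\in\alpha\\ i<k}}\big(J_kCJ_i^T-J_i(C^T+ww^T)J_k^T\big).\]
This equals $J_\alpha CJ_\alpha^T$, because $C^T+ww^T=-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Apply Theorem~\ref{NHJ} to the maps $P_{w,C}$, for $(w,C)\in G_j$. Choose $d_0>j$ so that the resulting finite set $T$ lies in $G_{d_0}$. Let $d\ge d_0$, and let $H$ be any set of maximals of $\Q(2d,q)$. Colour $g\in T$ according to whether $gM_0\in H$.

We obtain $s$ and a nonempty $\alpha$ such that the elements $sP_{w,C}(\alpha)$ all lie in $T$ and have the same colour. Taking $(w,C)=(0,0)$ shows that $s\in G_d$, and hence every $P_{w,C}(\alpha)$ lies in $G_d$. We may therefore regard $J_\alpha$ as a $d\times j$ matrix of rank $j$. The elements $P_{w,C}(\alpha)$ are distinct, and they fix the subspace
\[K_0=\{(y,0,0):J_\alpha^Ty=0\}\]
of $M_0$ pointwise. This subspace has dimension $d-j$.

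Thus $sK_0$ lies in $q^{j(j+1)/2}$ maximals that are either all in $H$ or all outside $H$. The total number of maximals on $sK_0$ is
\[q^{j(j+1)/2}\prod_{i=1}^j(1+q^{-i})<q^{j(j+1)/2}\exp\Big(\frac1{q-1}\Big)<2q^{j(j+1)/2}.\]
So $H$ is not a hemisystem of strength $d-j$.
\end{proof}

\section{Concluding Remarks}

Let $k(d,q)$ be the largest strength of a hemisystem of $\Q(2d,q)$. We have shown that $k(d,q)\ge\lceil d/2\rceil$, and that $d-k(d,q)\to\infty$ as $d\to\infty$ with $q$ fixed. Moreover, $k(d,q)=d-1$ when $d\le3$, and also when $d=4$ and $q$ is as in Theorem~\ref{rankfour}. This falls short of determining $k(d,q)$ in general. We do not know whether $k(4,q)=3$ for all odd $q$, and the first case left open here is $q=5$. Nor do we know whether $k(d,q)/d$ tends to $1/2$. We also note that the hemisystems of Theorem~\ref{main} are not claimed to admit the group $\Omega_3(q)$ of \cite{LN}.

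The integer $d_0$ in Theorem~\ref{large} depends on $q$, and we give no estimate for it. Removing the dependence on $q$ would have consequences for ovoids. Suppose that an ovoid of $\Q^+(2d+1,q)$ is invariant under a reflection that fixes none of its points. In the notation of the proof of Theorem~\ref{rankfour}, its points have the form $\langle [z]+h\rangle$, where $h$ runs over a set of unit vectors of $V$. This set is closed under negation and meets every $M^+$ exactly once. By Lemma~\ref{balanced}, any odd choice of signs on it gives a hemisystem of strength $d-1$. A bound $d_0$ independent of $q$ would therefore exclude such ovoids in large rank over all fields of odd order at once, whereas the rank bound of Blokhuis and Moorhouse \cite{BM} for ovoids depends on the characteristic.

\end{document}
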